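# Optimal Error Bounds for Gravitational Waveforms from Balance Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** The balance laws of general relativity can show that a waveform model is wrong without reference to the true signal. We determine how wrong it must be. On a finite time interval, under two nondegeneracy conditions and without any smallness assumption, a smooth model has a unique nearest waveform, in the energy norm, that obeys all supermomentum balance laws. That waveform is given explicitly by one supertranslation, which maximizes a concave functional of the residual. The maximum is the best lower bound on the squared error that the laws imply, and we also find the full range of errors they allow. On the whole of null infinity we obtain the optimal bound for any bounded spectral weight, including detector noise, and show that the angular momentum and center-of-mass laws cannot improve it. As a proof of concept, we revisit an earlier test of an analytical model and find that the model radiates too little energy rather than too much.

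## 1. Introduction

Gravitational wave data are interpreted through waveform models, whose errors must shrink as detectors improve. These errors are usually estimated by comparison with numerical relativity, which covers only part of parameter space. Ashtekar, De Lorenzo and Khera [1] proposed an independent check: the supermomentum balance laws impose one exact constraint for each direction of emission. Heisenberg [2] presented these laws as a test of waveform quality and applied them to an analytical model.

The test has since been applied to memory [3], angular momentum [4] and recoil [5], and to a systematic comparison of model families [6]. The laws have been used to add memory to numerical waveforms [7] and have been extended beyond general relativity [8]. These works report residuals of the laws, or differences between derived observables. Accuracy standards, however, are stated in terms of a norm of the waveform error [9]. To our knowledge, the exact relation between the residual and such a norm has not been found.

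We find it here. Theorem 1 converts the residual of the whole infinite family of laws into the optimal lower bound on the error, and constructs the smallest correction that enforces the laws exactly. Theorem 2 gives the optimal bound in noise-weighted norms, with all Bondi–Metzner–Sachs (BMS) balance laws imposed. Throughout, "optimal" means that no better bound follows from the balance laws alone.

Two of our tools are classical: Lagrange duality for quadratic constraints [10], and the dual form of divergences such as the Hellinger distance under moment constraints [11, 12]. Proposition 1 is a weighted version of the latter. The main difficulty lies in the memory term, which couples the constraints in different directions through a differential operator.

Section 2 states the problem. Sections 3 and 4 solve its analogues in mechanics and electromagnetism. Section 5 treats general relativity and gives the proof of concept, and Section 6 concludes.

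## 2. Gravitational Waveforms

We set $G=c=1$ and write $\langle\cdot\rangle$ for the average over unit directions $\mathbf n$. A waveform at distance $D$ is described by the shear $\sigma=\frac D2(h_++ih_\times)$ and the news $N=\partial_u\sigma$, both of spin weight 2. We normalize $\eth$ as in [1], so that on scalars

$$
\eth^2w=\frac12\Big(w_{\theta\theta}-\cot\theta\,w_\theta-\frac{w_{\phi\phi}}{\sin^2\theta}\Big)+i\,\partial_\theta\Big(\frac{w_\phi}{\sin\theta}\Big). \tag{2.1}
$$

On scalars, $\eth^2\bar\eth^2=\bar\eth^2\eth^2$ is a real operator with eigenvalues $\lambda_\ell=\frac14(\ell-1)\ell(\ell+1)(\ell+2)$.

On an interval $[u_0,u_1]$ of retarded time, the energy pattern and the memory of $N$ are

$$
e(\mathbf n)=\int|N|^2du,\qquad a(\mathbf n)=\int N\,du .
$$

The true news satisfies the balance laws [1, Eqs. (2.9)–(2.12)]

$$
B[N]:=e-\operatorname{Re}\eth^2\bar a=q. \tag{2.2}
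$$

Here $q=m(u_0)-m(u_1)$ is the loss of the mass aspect $m=-\operatorname{Re}(\Psi_2^\circ+\bar\sigma\dot\sigma)$. For a complete coalescence with initial mass $M$, remnant mass $M_f$ and kick $\mathbf v$,

$$
q=M-\frac{M_f}{\gamma^3(1-\mathbf v\cdot\mathbf n)^3},
$$

which is the law used in [2]. We regard $q$ as a given smooth function, known independently of the model. The $\ell\le1$ part of (2.2) fixes the radiated energy and momentum to be

$$
E_*=\langle q\rangle,\qquad \mathbf P_*=\langle\mathbf n\,q\rangle .
$$

From now on $N$ denotes a model, with energy $E=\langle e\rangle$ and residual $r=B[N]-q$. We first measure errors in the energy norm,

$$
\|N\|^2=\int\langle|N|^2\rangle\,du .
$$

The question is which values $\|N'-N\|$ can take when all we know about the true news $N'$ is (2.2).

## 3. Error Bounds in Classical Mechanics

Consider a particle with unit friction coefficient, pushed by a constant force $F$ for a time $T$. Its loss of mechanical energy is

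$$
q=\int v^2dt-F\int v\,dt .
$$

The exact velocity therefore lies on a sphere in $L^2$, with center $F/2$ and radius $R=(q+F^2T/4)^{1/2}$.

Suppose an approximate velocity $v$ lies at distance $(1+f)R$ from the center, with $f>-1$. The nearest point of the sphere is

$$
\frac{v+\frac12fF}{1+f},
$$

and the errors compatible with the balance law fill the interval $[\,|f|R,\,(2+f)R\,]$.

The law thus gives a sharp lower bound and a canonical correction, but no useful upper bound. In gravity the memory takes the place of the displacement $\int v\,dt$, and the number $f$ becomes a function on the sphere.

## 4. Electromagnetic Analogy

Let $\Phi\in L^2(\mathbb R\times S^2)$ model an electromagnetic radiation field. We normalize it so that its radiated four-momentum is $(E,\mathbf P)=\langle(1,\mathbf n)\,e\rangle$, with $e=\int|\Phi|^2du$. Let $\rho(\omega,\mathbf n)=|\tilde\Phi|^2/2\pi$ be its spectrum, so that $e=\int\rho\,d\omega$.

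For a bounded measurable weight $W(\omega)\ge0$ with essential infimum $W_0$, put

$$
\|\Phi\|_W^2=\int W\langle\rho\rangle\,d\omega .
$$

Let $\delta_W$ be the infimum of $\|\Phi'-\Phi\|_W$ over all $\Phi'\in L^2$ with a given four-momentum $(E_*,\mathbf P_*)$, where $|\mathbf P_*|<E_*$. For a function $\kappa=\kappa_0+\boldsymbol\kappa\cdot\mathbf n$, write $\kappa_*=\kappa_0E_*+\boldsymbol\kappa\cdot\mathbf P_*$.

**Proposition 1.** *We have*

$$
\delta_W^2=\sup_{\kappa>-W_0}\left\{\int\Big\langle\rho\,\frac{W\kappa}{W+\kappa}\Big\rangle d\omega-\kappa_*\right\}. \tag{4.1}
$$

*Proof.* For a given spectrum $\rho'$, the best $\Phi'$ has the same Fourier phase as $\Phi$. Its squared distance is

$$
C(\rho')=\int W\big\langle(\sqrt{\rho'}-\sqrt\rho)^2\big\rangle d\omega ,
$$

which is convex in $\rho'$. If $\kappa>-W_0$, pointwise minimization shows that the infimum of $C(\rho')+\int\langle\kappa\rho'\rangle d\omega-\kappa_*$ over all integrable $\rho'\ge0$ equals the bracket in (4.1). It is attained at $\rho'=W^2\rho/(W+\kappa)^2$. Restricting to spectra with the prescribed four-momentum proves "$\ge$".

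For the converse, the infimum of $C$ at fixed four-momentum is a convex function of that four-momentum, finite on the open future cone. It therefore has a subgradient at $(E_*,\mathbf P_*)$. This gives a $\kappa$ such that

$$
C(\rho')+\int\langle\kappa\rho'\rangle d\omega-\kappa_*\ \ge\ \delta_W^2\qquad\text{for all }\rho' .
$$

Necessarily $\kappa\ge-W_0$. Otherwise a large $\rho'$, supported where $W+\kappa$ is negative, would drive the left side to $-\infty$. For $\eta>0$, replacing $\kappa$ by $\kappa+\eta$ lowers the left side by at most $\eta E_*$. The bracket at $\kappa+\eta$ is thus at least $\delta_W^2-\eta E_*$, and we let $\eta\to0$. ∎

Two cases are of particular interest.

**The energy norm.** For $W=1$ and $E>0$, put $1+\kappa=t(1+\mathbf b\cdot\mathbf n)$ and optimize over $t>0$. This gives

$$
\delta_1^2=E+E_*-2\sqrt{EE_*}\,\mathcal F,\qquad
\mathcal F^2=\inf_{|\mathbf b|<1}\Big(1+\frac{\mathbf b\cdot\mathbf P_*}{E_*}\Big)\,\frac1E\Big\langle\frac{e}{1+\mathbf b\cdot\mathbf n}\Big\rangle . \tag{4.2}
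$$

All competitors have norm $\sqrt{E_*}$. Hence $\mathcal F$ is the supremum of their normalized overlaps with the model, and $1-\mathcal F$ is the optimal lower bound on the mismatch.

**A detector norm.** Suppose $W_0=0$. Let $(E_W,\mathbf P_W)$ be the four-momentum that the model radiates at frequencies where $W>0$. Then

$$
\delta_W>0\quad\Longleftrightarrow\quad E_*-E_W<|\mathbf P_*-\mathbf P_W| . \tag{4.3}
$$

To see this, note that for $\kappa>0$ the bracket in (4.1) is at most

$$
X(\kappa)=\kappa_0(E_W-E_*)+\boldsymbol\kappa\cdot(\mathbf P_W-\mathbf P_*).
$$

By dominated convergence, the bracket at $t\kappa$ equals $tX(\kappa)+o(t)$ as $t\to0^+$. So $\delta_W>0$ exactly when $X(\kappa)>0$ for some $\kappa>0$, which is (4.3). Physically, a future-causal deficit of four-momentum can be carried by radiation that the detector does not see.

Spin weight played no role in this section, so these results apply equally to the news.

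## 5. Error Bounds in General Relativity

### 5.1 Exact Error Bounds

Let the model $N$ be smooth on $[u_0,u_1]\times S^2$, and put

$$
T=u_1-u_0,\qquad s=e-\frac{|a|^2}{T}=\int\Big|N-\frac aT\Big|^2du .
$$

We make two assumptions.

* **(H1)** $s>0$ everywhere. That is, in no direction is the news constant in time.
* **(H2)** There is a smooth $z_\circ$ of spin weight 2 such that $s_\circ:=q+\operatorname{Re}\eth^2\bar z_\circ-|z_\circ|^2/T>0$ everywhere.

If $q>0$, then (H2) holds with $z_\circ=0$. It also holds whenever the true news is smooth and satisfies (H1), with $z_\circ$ the true memory.

Let $\mathcal S$ be the set of all square-integrable news satisfying (2.2) in the sense of distributions. For a smooth real function $f>-1$ on the sphere, that is, a supertranslation, define

$$
\mathcal D(f)=\langle fr\rangle-\left\|\frac{fN-\frac12\eth^2f}{\sqrt{1+f}}\right\|^2,\qquad
N_f=\frac{N+\frac12\eth^2f}{1+f}. \tag{5.1}
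$$

Both depend only on the model and on $q$.

**Theorem 1.**

*(i) For every smooth $f>-1$ and every $N'\in\mathcal S$,*

$$
\|N'-N\|^2=\mathcal D(f)+\big\|\sqrt{1+f}\,(N'-N_f)\big\|^2 . \tag{5.2}
$$

*(ii) Under (H1) and (H2), $\mathcal D$ has a unique maximizer $\hat f$ among smooth functions $f>-1$. The waveform $N_{\hat f}$ satisfies all the laws (2.2), and it is the unique element of $\mathcal S$ nearest to $N$. In particular,*

$$
d(N)^2:=\min_{N'\in\mathcal S}\|N'-N\|^2=\max_{f>-1}\mathcal D(f). \tag{5.3}
$$

Every trial function $f$ thus gives a rigorous lower bound on the squared error, and the best one is sharp. At $f=\hat f$, the identity (5.2) splits the true squared error into the computable part $d(N)^2$ and the weighted squared error of the corrected waveform. The correction of [7] adds the memory sourced by the uncorrected flux. By contrast, $N_{\hat f}$ solves the nonlinear constraint exactly, including its energy and momentum parts.

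*Proof of (i).* Put $\xi=N'-N$ and $g=fN-\frac12\eth^2f$. Multiply $B[N']-B[N]=-r$ by $f$, average, and integrate by parts:

$$
0=\langle fr\rangle+\int\big\langle f|\xi|^2+2\operatorname{Re}\bar\xi g\big\rangle du .
$$

Add $\|\xi\|^2$ to both sides and complete the square. Since $\xi+g/(1+f)=N'-N_f$, the result is (5.2). ∎

### 5.2 The Optimal Supertranslation

To prove (ii), put $w=1+f$. The memory of $N_f$ is

$$
z_w=\frac{a+\frac T2\eth^2w}{w}.
$$

Expanding (5.1) gives $\mathcal D(f)=E+E_*-\mathcal J(w)$, where

$$
\mathcal J(w)=\Big\langle qw+\frac sw+\frac wT|z_w|^2\Big\rangle . \tag{5.4}
$$

The last term is the squared modulus of an affine function of $w$, divided by $w$, and is therefore convex. By (H1), $\mathcal J$ is strictly convex.

The obstacle to minimizing $\mathcal J$ is that $w$ might approach zero somewhere, so that the corrected waveform concentrates in one direction. The following estimate excludes this.

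**Lemma 1.** *Let $w>0$ be smooth, and suppose that $\langle w\rangle$, $\langle1/w\rangle$ and $\langle|\eth^2w|^2/w\rangle$ are all at most $K$. Then $\|w\|_{H^2}\le C(K)$ and $\min w\ge c(K)>0$.*

*Proof.* Since $w>0$, its $\ell\le1$ coefficients are bounded by a multiple of $\langle w\rangle$. The eigenvalues $\lambda_\ell$ and the Sobolev embedding then give

$$
\|w\|_\infty\le C\|w\|_{H^2}\le C'\big(K+\sqrt{K\|w\|_\infty}\big).
$$

This bounds both norms.

For the lower bound, place the north pole at a minimum of $w$. Let $\varepsilon=\min w$, and assume $\varepsilon<1$. Put $x=(1-\cos\theta)/2$, and let $F(x)$ be the average of $w$ over $\phi$. Then $F$ is smooth on $[0,1]$ and $F(0)=\varepsilon$. By (2.1), the $\phi$-average of $\eth^2w$ is $\frac12x(1-x)F''$. The Cauchy–Schwarz inequality on each circle yields

$$
\int_0^1\frac{x^2(1-x)^2F''^2}{F}\,dx\le4K,\qquad\int_0^1\frac{dx}F\le K. \tag{5.5}
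$$

We have

$$
F(x)=(1-x)F(0)+xF(1)-\int_0^1G(x,y)F''(y)\,dy ,
$$

with Green function

$$
0\le G(x,y)=\min(x,y)\,\big(1-\max(x,y)\big)\le y(1-y)\min(1,x/y).
$$

Cauchy–Schwarz and (5.5) therefore give

$$
F(x)\le\varepsilon+x\|w\|_\infty+2\sqrt K\left(\int_0^xF\,dy+x^2\int_x^1\frac F{y^2}\,dy\right)^{1/2}. \tag{5.6}
$$

Set $L(x)=1-\ln x$ and $p(x)=\varepsilon+xL(x)$. The function $p$ is increasing, and $p(x)\ge x$. Let $A=\sup F/p$, which is finite. Then

$$
\int_0^xF\,dy\le Axp(x)\le Ap(x)^2,\qquad
x^2\int_x^1\frac F{y^2}\,dy\le A\Big(\varepsilon x+\frac{x^2L(x)^2}2\Big)\le Ap(x)^2 .
$$

Dividing (5.6) by $p(x)$ and taking the supremum, we obtain

$$
A\le1+\|w\|_\infty+\sqrt{8KA}\le1+\|w\|_\infty+\frac A2+4K .
$$

So $A$ is bounded in terms of $K$ alone. Finally, $p(x)\le2xL(x)$ for $x\ge\varepsilon$, and (5.5) implies

$$
K\ge\frac1A\int_\varepsilon^1\frac{dx}{2xL(x)}=\frac{\ln(1-\ln\varepsilon)}{2A}.
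$$

This bounds $\varepsilon$ from below. ∎

*Proof of Theorem 1(ii).*

**Existence.** Use (H2) to eliminate $q$ from (5.4). Integrate by parts and substitute $\eth^2w=\frac2T(wz_w-a)$. The result is

$$
\mathcal J(w)=\Big\langle s_\circ w+\frac sw+\frac wT|z_w-z_\circ|^2+\frac2T\operatorname{Re}\bar az_\circ\Big\rangle .
$$

Hence $\mathcal J$ is bounded below. Along a smooth minimizing sequence, $\langle w\rangle$, $\langle1/w\rangle$ and $\langle w|z_w|^2\rangle$ are bounded, and therefore so is $\langle|\eth^2w|^2/w\rangle$.

By Lemma 1, a subsequence converges weakly in $H^2$, and uniformly, to a function $w$ with $\min w>0$. The functional $\mathcal J$ is lower semicontinuous under this convergence. It is also continuous on the strictly positive $H^2$ functions, among which the smooth ones are dense. So $w$ minimizes $\mathcal J$ on that open set, and strict convexity makes it unique.

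With $z=z_w\in L^2$, the Euler–Lagrange equation is

$$
\operatorname{Re}\eth^2\bar z=\frac s{w^2}+\frac{|z|^2}T-q . \tag{5.7}
$$

**Smoothness.** We have $w\bar z-\bar a=\frac T2\bar\eth^2w$, and $\eth^2\bar\eth^2$ is real. Therefore $\operatorname{Im}\langle(w\bar z-\bar a)\,\eth^2\psi\rangle=0$ for every real $\psi\in H^2$. Taking $\psi=\varphi/w$ with $\varphi$ smooth gives, in the sense of distributions,

$$
\operatorname{Im}\eth^2\bar z=\operatorname{Im}\left[\frac{\eth^2\bar a}w-2\,\eth\Big(\bar z\,\frac{\eth w}w\Big)-\bar z\,w\,\eth^2\frac1w\right]. \tag{5.8}
$$

Equations (5.7) and (5.8) together determine $\eth^2\bar z$, and $\eth^2$ is elliptic. We now improve the regularity in three steps.

1. Initially, $\bar z\,\eth w/w$ lies in $L^t$ for every $t<2$, and all the other terms on the right lie in $L^1$. In two dimensions this gives $\eth^2\bar z\in H^{-5/4}$. Hence $z\in H^{3/4}\subset L^8$, and $\eth^2w=\frac2T(wz-a)$ gives $w\in H^{11/4}$.
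2. Now $\bar z\,\eth w/w\in H^{3/4}$, and the other terms lie in $L^2$. Hence $\eth^2\bar z\in H^{-1/4}$ and $z\in H^{7/4}$.
3. For $t>1$ the space $H^t$ is an algebra. If $z,w\in H^t$, it follows in turn that $w\in H^{t+2}$, $\eth^2\bar z\in H^{t-1}$ and $z\in H^{t+1}$.

By induction, $w$ is smooth.

**The balance laws.** Put $\hat f=w-1$. Then

$$
N_{\hat f}=\frac zT+\frac1w\Big(N-\frac aT\Big) \tag{5.9}
$$

has memory $z$ and energy pattern $s/w^2+|z|^2/T$. Equation (5.7) says precisely that $N_{\hat f}\in\mathcal S$. By (5.2), the squared distance from $N$ to any $N'\in\mathcal S$ is at least $\mathcal D(\hat f)$, with equality only for $N'=N_{\hat f}$. ∎

The bound is easy to use with imperfect input. At fixed $f$, changing $q$ by $\Delta q$ changes $\mathcal D(f)$ by exactly $-\langle f\,\Delta q\rangle$. If the mass aspect is also known at intermediate times, the theorem applies on each subinterval where its hypotheses hold, and the squared bounds add.

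### 5.3 The Information in the Residual

**Corollary 1.** *Under (H1) and (H2), the errors $\|N'-N\|$ with $N'\in\mathcal S$ fill exactly the interval*

$$
\Big[\,d(N),\ \sqrt{2E+2E_*-d(-N)^2}\,\Big].
$$

*Proof.* Every $N'\in\mathcal S$ has $\|N'\|^2=E_*$, so

$$
\|N'-N\|^2+\|N'+N\|^2=2E+2E_* .
$$

Theorem 1, applied to $N$ and to $-N$, shows that both endpoints are attained and that no value lies outside them.

Let $z_0$ and $z_1$ be the memories of the two extremizers. For $0\le t\le1$, put

$$
z_t=(1-t)z_0+tz_1,\qquad s_t=q+\operatorname{Re}\eth^2\bar z_t-|z_t|^2/T .
$$

By (5.7), $s_t>0$ at both ends, and by concavity it is positive in between. By (5.9), the path

$$
\frac{z_t}T+\exp(i\pi t)\sqrt{\frac{s_t}s}\,\Big(N-\frac aT\Big)
$$

joins the two extremizers within $\mathcal S$. Every intermediate error therefore occurs. ∎

The upper endpoint is not small. Even if $r=0$, the set $\mathcal S$ contains $2a/T-N$, at distance $2\langle s\rangle^{1/2}$ from the model. A true chirp played backwards also has zero residual, since time reflection of the news preserves $e$ and $a$. The residual thus sets a floor on the error, but it cannot by itself select the most accurate model, as was hoped in [2].

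We can also quantify what the laws with $\ell\ge2$ contribute.

**Corollary 2.** *Let $N$ be smooth and compactly supported in time, with $e>0$ and the correct four-momentum. Write $r=\sum_{\ell\ge2,m}r_{\ell m}Y_{\ell m}$, with $\langle|Y_{\ell m}|^2\rangle=1$. On intervals of length $T\to\infty$ containing the support, with $q$ fixed,*

$$
d(N)^2=\frac1T\sum_{\ell\ge2,m}\frac{4\,|r_{\ell m}|^2}{(\ell-1)\ell(\ell+1)(\ell+2)}+O(T^{-2}).
$$

*Proof.* Solve $\eth^2\bar\eth^2\psi=r$ for real $\psi$, and put $z=\eth^2\psi$. The sum in the statement equals $\langle\psi r\rangle=\langle|z|^2\rangle$. For the lower bound, (5.1) gives

$$
\mathcal D(2\psi/T)=\langle|z|^2\rangle/T+O(T^{-2}).
$$

For the upper bound, let $s'=e-|a+z|^2/T$, which is positive for large $T$. The waveform

$$
\frac{a+z}T+\sqrt{\frac{s'}s}\,\Big(N-\frac aT\Big)
$$

belongs to $\mathcal S$. Its squared distance from $N$ is $\langle|z|^2/T+(\sqrt{s'}-\sqrt s)^2\rangle=\langle|z|^2\rangle/T+O(T^{-2})$. ∎

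### 5.4 The Whole of Null Infinity

We now let $u$ range over $\mathbb R$ and use the norms $\|\cdot\|_W$ of Section 4. For a detector with one-sided noise spectrum $S_n$, take $W=8/(D^2\omega^2S_n)$ in its frequency band and $W=0$ outside. Then $\|N'-N\|_W^2$ is the squared signal-to-noise ratio of the waveform error, summed over the two polarizations and averaged over directions of emission.

We also impose the six Lorentz balance laws, which prescribe the fluxes of angular momentum and center of mass. Up to normalization, the flux associated with a conformal Killing field $Y$ of the sphere is [13, 14]

$$
\int\Big\langle\operatorname{Re}\bar N\Big(\frac u2(\operatorname{div}Y)N+\mathcal L_Y\sigma\Big)\Big\rangle du . \tag{5.10}
$$

Here $\mathcal L_Y$ is the action of $Y$ on the shear, a complex-linear angular operator independent of $u$. We fix any smooth initial shear.

**Theorem 2.** *Let $N\in L^2(\mathbb R\times S^2)$, let $q$ be smooth with $|\mathbf P_*|<E_*$, and let $\delta_W$ be given by (4.1) with $\Phi=N$. Every square-integrable news $N'$ obeying energy and momentum balance satisfies*

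$$
\|N'-N\|_W\ge\delta_W .
$$

*This bound is approached by smooth, compactly supported $N'$ that satisfy all the laws (2.2) and have any six prescribed Lorentz fluxes.*

*Proof.* The inequality is Proposition 1. Since $W$ is bounded, it remains to approximate in $L^2$ an arbitrary $N_1$ with four-momentum $(E_*,\mathbf P_*)$ by waveforms of the stated kind.

**Auxiliary pulses.** Consider the shear $\chi(u)\,{}_2Y_{22}$, where $\chi$ is smooth, compactly supported and satisfies $\int\operatorname{Im}\bar\chi\dot\chi\,du\ne0$. It has no memory. A rotation about the polar axis multiplies it by a constant phase, so its linear and angular momenta point along that axis. The linear momentum is nonzero because $|{}_2Y_{22}|^2\propto(1\pm\cos\theta)^4$ is not symmetric under reflection in the equator. The angular momentum is nonzero by the choice of $\chi$.

Take six rotated copies, with amplitude $2\eta$ along the positive coordinate axes and $\eta$ along the negative ones. When they are placed at disjoint times, their total energy pattern $e_\eta$ is strictly positive and of order $\eta^2$.

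**The supermomentum laws.** Approximate $N_1$ by a smooth, compactly supported $N_0$ with zero memory and energy pattern $e_0>0$. This is possible for two reasons. A memory $a$ is removed by subtracting $a\,b(u)$, where $b$ is a real bump function with $\int b=1$ and $\int b^2$ arbitrarily small. Positivity is achieved by appending a small set of the pulses above.

As $N_0\to N_1$, the matrix $\langle n^\mu n^\nu e_0\rangle$, with $n^\mu=(1,\mathbf n)$, tends to a positive definite limit. We can therefore choose functions $\kappa\to0$, with only $\ell\le1$ modes, such that $(1+\kappa)e_0$ has four-momentum $(E_*,\mathbf P_*)$. Then $(1+\kappa)e_0-q$ has no $\ell\le1$ modes, so it equals $\operatorname{Re}\eth^2\bar z$ for some smooth $z$.

With all terms supported at disjoint times and a new set of six pulses placed last, set

$$
N'=\mu N_0+z\,b(u)+\text{pulses},\qquad
\mu^2=1+\kappa-\frac{|z|^2\int b^2+e_\eta}{e_0}.
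$$

For small $\int b^2$ and $\eta$, the function $\mu(\mathbf n)$ is smooth and positive. The waveform $N'$ has energy pattern $(1+\kappa)e_0$ and memory $z$, so it satisfies (2.2). As $\int b^2$ and $\eta$ tend to zero, it converges in $L^2$ to $\sqrt{1+\kappa}\,N_0$, which is close to $N_1$.

**The Lorentz laws.** The pulses have no memory, so their contributions to (5.10) are additive and independent of the constant shear on which they sit. We adjust them by two operations, neither of which changes their energy pattern, memory or norm.

First, the stretching $\chi(u)\to\sqrt\Lambda\,\chi(u/\Lambda)$ multiplies the angular momentum of a pulse by $\Lambda$. The pair along axis $i$ contributes a nonzero multiple of $4\Lambda_i^+-\Lambda_i^-$, which can take any real value. This fixes the three rotation fluxes.

Second, delaying a pulse by $\tau$ leaves its rotation fluxes unchanged, and shifts its boost flux by a nonzero multiple of $\tau$ times its momentum. The pair along axis $i$ contributes a nonzero multiple of $4\tau_i^+-\tau_i^-$. Any value can be reached with $\tau_i^+$ and $\tau_i^--\tau_i^+$ arbitrarily large. Treating the pairs in succession fixes the three boost fluxes and keeps all supports disjoint. ∎

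Equations (4.2) and (4.3) are therefore the optimal consequences of all BMS balance laws on the whole of null infinity. Time shifts, supertranslations and constant phase changes of the model leave $\rho$ unchanged, so the bounds survive alignment over these transformations.

### 5.5 Proof of Concept

Reference [2] tests the model of [15] with $M=65M_\odot$, $M_f=62M_\odot$ and zero kick, so that $q=3M_\odot$. The model is evaluated along the orbital axis, where [2] finds $e=5.03M_\odot$. After dropping the memory term, it concludes that the model radiates too much energy.

The memory term cannot be dropped there, because $\eth^2\bar a$ need not vanish where $a$ does. Extend the model to the sphere in the standard way, by the $(2,\pm2)$ modes with equatorial symmetry. Its pattern is then even under $\mathbf n\to-\mathbf n$, with azimuthal average

$$
\frac{5E}{16}\big(1+6\cos^2\theta+\cos^4\theta\big). \tag{5.11}
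$$

On the axis $e=\frac52E$. Thus even a quadrupolar pattern with the correct total energy requires a memory term $\frac32E$ in that direction. Taking the numbers of [2] as given, the model radiates

$$
E=\tfrac25\times5.03\,M_\odot\approx2.01\,M_\odot ,
$$

which is too little.

For an even pattern and $\mathbf P_*=0$, equation (4.2) gives $\mathcal F=1$. The optimal bound on the relative error is therefore

$$
\frac{\|N'-N\|}{\|N'\|}\ge1-\sqrt{\frac E{E_*}}\approx0.18 .
$$

This energy deficit alone forces no mismatch, since a change of amplitude removes it. A missing kick cannot be removed in that way. Suppose the true kick lies along the orbital axis, and put $\beta=|\mathbf P_*|/E_*$. Equation (5.11) gives $\langle e\cos^2\theta\rangle=\frac{11}{21}E$. Choose $\mathbf b$ opposite to $\mathbf P_*$ in (4.2), with length $b$. Evenness then gives

$$
\mathcal F^2\le(1-b\beta)\Big(1+\frac{11}{21}\,\frac{b^2}{1-b^2}\Big),\qquad0\le b<1 .
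$$

For the same masses and a hypothetical kick of $1000$ km/s, we have $\beta\approx0.069$. Taking $b=0.066$ yields

$$
1-\mathcal F\ge1.1\times10^{-3}.
$$

Every equatorially symmetric $(2,\pm2)$ model of such a binary has at least this mismatch in the energy norm, whatever its amplitude and phase evolution.

## 6. Conclusion

We have determined what the balance laws imply about the error of a waveform model. On a finite interval, the smallest possible squared error is the maximum of the concave functional (5.1). A unique, smooth corrected waveform attains it, and Corollary 1 gives every other possible value. On the whole of null infinity, the optimal bound in any bounded spectral norm is (4.1), and it depends on the balance laws only through the radiated four-momentum.

These bounds are averaged over directions, and they require independent knowledge of $q$. They are optimal among waveforms obeying the balance laws, and we do not claim that the extremal waveforms are emitted by binaries. Further information about the source may therefore strengthen them. For example, the proof of Theorem 2 hides angular momentum in pulses of very low frequency, so a restriction on such radiation could make the angular momentum test of [4] quantitative as well. Extending the bounds to the flux laws beyond general relativity [8] is another natural next step.

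## References

[1] A. Ashtekar, T. De Lorenzo and N. Khera, *Compact binary coalescences: Constraints on waveforms*, arXiv:1906.00913.

[2] L. Heisenberg, *Balance Laws as Test of Gravitational Waveforms*, arXiv:2309.12505.

[3] N. Khera, B. Krishnan, A. Ashtekar and T. De Lorenzo, *Inferring the gravitational wave memory for binary coalescence events*, arXiv:2009.06351.

[4] N. Khera, A. Ashtekar and B. Krishnan, *Testing gravitational waveform models using angular momentum*, arXiv:2107.09536.

[5] A. Borchers and F. Ohme, *Inconsistent black hole kick estimates from gravitational-wave models*, Class. Quantum Grav. **40**, 095008 (2023).

[6] F. D'Ambrosio, F. Gozzini, L. Heisenberg, H. Inchauspé, D. Maibach and J. Zosso, *Testing gravitational waveforms in full General Relativity*, arXiv:2402.19397.

[7] K. Mitman et al., *Adding Gravitational Memory to Waveform Catalogs using BMS Balance Laws*, arXiv:2011.01309.

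[8] D. Maibach and J. Zosso, *Balance flux laws beyond general relativity*, arXiv:2601.07091.

[9] L. Lindblom, B. J. Owen and D. A. Brown, *Model Waveform Accuracy Standards for Gravitational Wave Data Analysis*, arXiv:0809.3844.

[10] I. Pólik and T. Terlaky, *A Survey of the S-Lemma*, SIAM Review **49**, 371 (2007).

[11] J. M. Borwein and A. S. Lewis, *Duality relationships for entropy-like minimization problems*, SIAM J. Control Optim. **29**, 325 (1991).

[12] S. Shekhar and S. Agrawal, *Dual Representation of Minimum Divergence Under Integral Constraints*, arXiv:2603.21027.

[13] A. Ashtekar and M. Streubel, *Symplectic geometry of radiative modes and conserved quantities at null infinity*, Proc. R. Soc. Lond. A **376**, 585 (1981).

[14] É. É. Flanagan and D. A. Nichols, *Conserved charges of the extended Bondi-Metzner-Sachs algebra*, arXiv:1510.03386.

[15] D. Buskirk and M. C. Babiuc Hamilton, *A complete analytic gravitational wave model for undergraduates*, Eur. J. Phys. **40**, 025603 (2019).
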